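\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Simple higher-rank Cuntz-Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

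\begin{abstract}
We determine which simple $C^*$-algebras are higher-rank Cuntz-Krieger algebras. Those of rank at least two are the unital UCT Kirchberg algebras whose $K$-groups are either finite of the same order, or finitely generated of the same rank $r\geq 2$. All of them occur in rank two. It follows that the class is closed under passing to corners. This fails once a single nontrivial ideal is allowed.
\end{abstract}

\maketitle

\section{Introduction}

Higher-rank Cuntz-Krieger algebras were defined by G.~Robertson and T.~Steger in 1999, \cite{RS99}, to describe boundary actions of groups acting on affine buildings. A.~Kumjian and D.~Pask then placed them among the $C^*$-algebras of $k$-graphs, \cite{KP}. The simple ones are Kirchberg algebras satisfying the universal coefficient theorem (UCT), and so they are determined by their $K$-theory. This leaves the problem of saying which Kirchberg algebras they are.

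In rank one the answer goes back to M.~R{\o}rdam, \cite{Ro} (see also \cite{EKTW}): the $K$-groups must be finitely generated of the same rank, and $K_1$ must be free. In rank two, the $K$-groups were expressed through the coordinate matrices in \cite{RS01} and \cite{APS}. D.~G.~Evans gave a spectral sequence in every rank, \cite{Ev}, and showed that the two groups still have equal rank. To our knowledge, the groups that actually occur have not been determined in any rank above one. The existing higher-rank models for general Kirchberg algebras leave the class: J.~Spielberg uses hybrids of graphs and $2$-graphs, \cite{Sp}, and E.~Ruiz, A.~Sims and A.~S{\o}rensen use inductive limits, \cite{RSS}.

We solve the problem in Theorem~\ref{t:main}. A unital UCT Kirchberg algebra is a Cuntz-Krieger algebra of some rank $k\geq2$ if and only if its $K$-groups are finite of the same order, or are finitely generated of the same rank $r\geq 2$. There is no other restriction on the torsion, there is none on the class of the unit, and one can always take $k=2$. Raising $k$ beyond two makes the class smaller than it is in rank two: by Theorem~\ref{t:restrictions}, either $r=0$ or $r\geq 2^{k-1}$, and this bound is attained. We do not determine the class for each individual $k\geq 3$.

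As a consequence, Corollary~\ref{c:all} lists all unital simple $C^*$-algebras of row-finite higher-rank graphs. By Corollary~\ref{c:corners}, a nonzero corner of a simple higher-rank Cuntz-Krieger algebra is again one. In rank one this is a theorem of S.~E.~Arklint and E.~Ruiz, \cite{AR}, which was extended to unital graph algebras in \cite{AGR} and which needs no simplicity. Theorem~\ref{t:counter} shows that in higher rank simplicity cannot be dropped.

Our placement of the unit follows an idea of \cite{AR}. There, a full projection is rewritten as a sum of vertex projections with all coefficients positive, the coefficients are realized by attaching heads to the graph, and the heads are then absorbed into its cycles. Lemma~\ref{l:heads} is a matrix analogue of this procedure, and we apply it twice. The first application provides room for an arbitrary family of commuting integer matrices, and the second puts the unit in a prescribed position. The absorption is done by state splitting, \cite{Wi}, and the use of a dominant eigenvalue to obtain positivity is familiar from \cite{Ha}. The restrictions on the $K$-groups come from commutative algebra, through theorems of J.-P.~Serre, \cite{Se}, and M.~E.~Walker, \cite{Wa}.

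\section{Definitions and preliminaries}

\begin{definition}
Let $k\geq1$. A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor $d\colon\Lambda\to\N^k$ such that whenever $d(\lambda)=m+n$, there is a unique factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We put $\Lambda^n=d^{-1}(n)$, identify $\Lambda^0$ with the set of vertices, and write $v\Lambda^n$ for the paths of degree $n$ with range $v$.

We call $\Lambda$ \emph{row-finite} if every $v\Lambda^n$ is finite, and \emph{finite} if in addition $\Lambda^0$ is finite. It has \emph{no sources} if every $v\Lambda^n$ is nonempty. For a row-finite $\Lambda$ with no sources, $C^*(\Lambda)$ is the universal $C^*$-algebra generated by partial isometries $s_\lambda$, $\lambda\in\Lambda$, such that the $s_v$, $v\in\Lambda^0$, are mutually orthogonal projections and
\[
s_{\mu\nu}=s_\mu s_\nu,\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^* .
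\]
\end{definition}

\begin{definition}
A \emph{Cuntz-Krieger algebra of rank $k$} is a $C^*$-algebra isomorphic to $C^*(\Lambda)$ for a finite $k$-graph $\Lambda$ with no sources. A \emph{higher-rank Cuntz-Krieger algebra} is one of rank $k$ for some $k\geq1$.
\end{definition}

Our sources are the sinks of \cite{AR}, so by \cite[Section~3]{AR} the algebras of rank one are the usual Cuntz-Krieger algebras.

\begin{definition}
A \emph{$k$-lattice} is a finitely generated free abelian group $L$ with commuting endomorphisms $x_1,\dots,x_k$. Its \emph{homology} is the Koszul homology
\[
H_p(L)=\operatorname{Tor}_p^{\Z[x_1,\dots,x_k]}(\Z,L),\qquad 0\leq p\leq k,
\]
where each $x_i$ acts on $\Z$ as zero.

Let $\Lambda$ be a finite $k$-graph, and let $e_1,\dots,e_k$ be the generators of $\N^k$. The \emph{coordinate matrices} of $\Lambda$ are the commuting endomorphisms of $\Z^{\Lambda^0}$ given by $T_i\delta_v=\sum_{\lambda\in v\Lambda^{e_i}}\delta_{s(\lambda)}$. We write $H_p(\Lambda)$ for the homology of the $k$-lattice $\Z^{\Lambda^0}$ with $x_i=T_i-1$. The vector with all entries equal to $1$ is denoted $\one$.
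\end{definition}

Each $x_i$ acts as zero on $H_*(L)$. In particular, $H_*(L)=0$ if some $x_i$ is an automorphism of $L$.

We shall use the following results. For (1), see \cite[Section~5]{KP}. For (2) and (3), see \cite[Section~3 and Corollary~5.1]{Ev}; the case $k=1$ is classical.

\begin{theorem}[Kumjian--Pask, Evans]\label{t:known}
Let $\Lambda$ be a finite $k$-graph with no sources. Let $B=C^*(\Lambda\times_d\Z^k)$ be the algebra of the skew product, and let $\alpha$ be the action of $\Z^k$ on $B$ by translation.
\begin{itemize}
\item[(1)] The algebra $B$ is AF and $B\rtimes_\alpha\Z^k\cong C^*(\Lambda)\otimes\K$. The algebra $C^*(\Lambda)$ is nuclear and satisfies the UCT.
\item[(2)] The group $K_0(B)$ is a direct limit of copies of $\Z^{\Lambda^0}$, and $H_p(\Z^k,K_0(B))\cong H_p(\Lambda)$. There is a spectral sequence $E^s_{p,q}$, $q\in\Z/2$, converging to $K_{p+q}(C^*(\Lambda))$, with $E^2_{p,0}=H_p(\Lambda)$ and $E^2_{p,1}=0$.
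\item[(3)] If $k\leq2$, then $K_1(C^*(\Lambda))\cong H_1(\Lambda)$, and there is an isomorphism $K_0(C^*(\Lambda))\cong H_0(\Lambda)\oplus H_2(\Lambda)$ sending $[1]$ to $([\one],0)$. Here $H_2(\Lambda)=0$ if $k=1$.
\end{itemize}
\end{theorem}

Recall that an infinite path $z$ is \emph{aperiodic} if its shifts $\sigma^n(z)$, $n\in\N^k$, are distinct, and that $\Lambda$ is \emph{aperiodic} if every vertex is the range of such a path. For a row-finite $\Lambda$ with no sources, $C^*(\Lambda)$ is simple if and only if $\Lambda$ is aperiodic and cofinal, \cite[Section~3]{RoSi}. Cofinality is automatic if there is a path from each vertex to each other vertex. The next lemma is well known.

\begin{lemma}\label{l:kirchberg}
A simple higher-rank Cuntz-Krieger algebra is a unital UCT Kirchberg algebra.
\end{lemma}

\begin{proof}
Let $\Lambda$ be finite with no sources and suppose that $C^*(\Lambda)$ is simple. Only pure infiniteness needs proof. By \cite[Proposition~8.8]{Si}, it is enough that each vertex $v$ can be reached from a cycle with an entrance.

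Put $n=(1,\dots,1)$. Follow the paths in $\Lambda^n$ from range to source, starting at $v$, and among the vertices so obtained choose a minimal nonempty set $C$ that is closed under this operation. Each $w\in C$ lies on a cycle whose degree is a positive multiple of $n$. If $|w\Lambda^n|=1$ for all $w\in C$, then each $w\in C$ is the range of only one infinite path, and that path is periodic. This contradicts aperiodicity. Hence $|w\Lambda^n|\geq2$ for some $w\in C$, and the cycle at $w$ has an entrance.
\end{proof}

\begin{lemma}\label{l:graph}
Let $k\in\{1,2\}$, and let $T_1,\dots,T_k$ be commuting square integer matrices with all entries at least $2$. Then they are the coordinate matrices of a finite $k$-graph $\Lambda$ with no sources for which $C^*(\Lambda)$ is simple.
\end{lemma}

\begin{proof}
For $k=1$ this is clear, so let $k=2$. Draw blue edges according to $T_1$ and red edges according to $T_2$. As $T_1T_2=T_2T_1$, there are equally many blue-red and red-blue paths of length two with a given range and source. By \cite[Section~6]{KP}, every range and source preserving bijection between these two sets of paths is the factorization rule of a $2$-graph.

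Fix a vertex $v$, two blue loops $a_0,a_1$ at $v$, and two red loops $b_0,b_1$ at $v$. Choose the bijection so that $a_ib_j=b_ja_i$ for all $i,j$. These loops generate a copy of the product of two free monoids. Any pair of binary sequences therefore defines an infinite path $z$ with range $v$, and $\sigma^{(n_1,n_2)}$ shifts the two sequences by $n_1$ and $n_2$. If neither sequence is eventually periodic, then $z$ is aperiodic, and so is $\lambda z$ for every path $\lambda$ with source $v$. Any two vertices are joined by edges in both directions, so $\Lambda$ is aperiodic and cofinal.
\end{proof}

\section{Restrictions on the $K$-theory of finite $k$-graphs}

We first compute the $K$-groups modulo torsion. The result is an instance of the rational comparison between $K$-theory and groupoid homology of V.~Proietti and M.~Yamashita, \cite{PY}. We include a direct proof by the Chern character method of A.~Connes and G.~A.~Elliott, \cite{Co,El}.

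\begin{proposition}\label{p:chern}
Let $\Lambda$ be a finite $k$-graph with no sources. Then for $i=0,1$,
\[
K_i(C^*(\Lambda))\otimes\C\cong\bigoplus_{p\equiv i \bmod 2}H_p(\Lambda)\otimes\C .
\]
\end{proposition}

\begin{proof}
Let $B$ and $\alpha$ be as in Theorem~\ref{t:known}, and put $W=K_0(B)\otimes\C$, a finite-dimensional space. The span $\mathcal B$ of the elements $s_\lambda s_\mu^*$ of $B$ is a dense $\alpha$-invariant $*$-subalgebra. Using the Cuntz-Krieger relations, finitely many of its elements can be written in terms of finitely many paths with sources in a single set $\Lambda^0\times\{n\}$. The corresponding nonzero elements $s_\lambda s_\mu^*$ are matrix units. So $\mathcal B$ is a directed union of finite-dimensional $C^*$-algebras $D$. The natural isomorphisms $D/[D,D]\cong K_0(D)\otimes\C$ give an equivariant trace $\tau\colon\mathcal B\to W$ with $\tau(q)=[q]$ for all projections $q$.

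For $j\geq0$ and $0\leq m\leq k$, regard $\Z^m$ as the first $m$ coordinates of $\Z^k$. Let $M_{j,m}$ be the $C^*$-algebra of continuous functions $f\colon\R^j\times\R^m\to B$ that satisfy
\[
f(s,t+n)=\alpha_n(f(s,t)),\qquad n\in\Z^m,
\]
and tend to zero uniformly in $t$ as $s\to\infty$. Let $\mathcal M_{j,m}$ consist of those $f$ that vanish for large $s$ and are locally smooth maps into finite-dimensional $*$-subalgebras of $\mathcal B$. A partition of unity shows that $\mathcal M_{j,m}$ is dense. Matrix algebras over its unitization are closed under holomorphic functional calculus, since that is computed pointwise. Hence $K_0(\mathcal M_{j,m})=K_0(M_{j,m})$.

Put $K_{j,m}=K_0(M_{j,m})\otimes\C$. Let $H_{j,m}$ be the even cohomology of the complex of $\Z^m$-equivariant $W$-valued differential forms on $\R^j\times\R^m$ that vanish for large $s$. This is the even compactly supported cohomology of $\R^j\times\mathbb T^m$ with coefficients in the local system $W$. Since $\tau$ is a trace, the Chern--Weil formula
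\[
\ch([e]-[e_0])=\Big[\tau\Tr(e-e_0)+\sum_{l\geq1}\frac1{l!}\,\tau\Tr\big(e(de)^{2l}\big)\Big]
\]
defines a linear map $\ch\colon K_{j,m}\to H_{j,m}$. Here $e$ is an idempotent matrix over the unitization of $\mathcal M_{j,m}$, and $e_0$ is its scalar part.

We prove by induction on $m$ that $\ch$ is bijective for all $j$. Let $m=0$. Both sides vanish for odd $j$, and both equal $W$ for even $j$. In the latter case $\ch$ is multiplication by the integral of the Chern character of the Bott element, which is nonzero.

Let $m\geq1$, and let $\beta$ denote pointwise application of $\alpha_{e_m}$. Then $M_{j,m}$ is the mapping torus of $\beta$ on $M_{j,m-1}$. Identifying $(0,1)$ with $\R$, the kernel of restriction to $t_m=0$ is $M_{j+1,m-1}$. The boundary maps of a mapping torus are $1-\beta$, up to sign and suspension. So we have an exact sequence
\[
K_{j+1,m-1}\xrightarrow{1-\beta}K_{j+1,m-1}\to K_{j,m}\to K_{j,m-1}\xrightarrow{1-\beta}K_{j,m-1}.
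\]
The Wang sequence in cohomology is the same exact sequence with $H$ in place of $K$. In both, the two middle maps are equivariant extension by zero and restriction. These operations and $\beta$ commute with the formula for $\ch$, and the five lemma completes the induction.

Taking $m=k$ and $j=0,1$ gives
\[
K_j(M_{0,k})\otimes\C\cong\bigoplus_{q\equiv j\bmod 2}H^q(\Z^k,W).
\]
The algebra $B\rtimes_\alpha\Z^k$ is Morita equivalent to $M_{0,k}\rtimes\R^k$, so $K_i(B\rtimes_\alpha\Z^k)\cong K_{i+k}(M_{0,k})$ by the Thom isomorphism of \cite{Co}. Since $H^q(\Z^k,W)\cong H_{k-q}(\Z^k,W)$, the result follows from Theorem~\ref{t:known}.
\end{proof}

\begin{theorem}[Walker, Serre]\label{t:comm}
Let $R$ be a commutative Noetherian local ring with residue field $F$, and let $N$ be a finitely generated $R$-module.
\begin{itemize}
\item[(1)] \textup{(\cite[Theorem~1]{Wa})} If $R$ is regular of dimension $k$, $F$ has characteristic zero, and $N$ is nonzero of finite length, then $\sum_p\dim_F\operatorname{Tor}^R_p(F,N)\geq2^k$.
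\item[(2)] \textup{(\cite[Chapter~IV, \S A.3]{Se})} Let $x_1,\dots,x_k$ lie in the maximal ideal, and suppose that $N/(x_1,\dots,x_k)N$ has finite length. If $\dim N<k$, then the alternating sum of the lengths of the Koszul homology modules $H_p(x_1,\dots,x_k;N)$ is zero.
\end{itemize}
\end{theorem}

\begin{lemma}\label{l:koszul}
Let $L$ be a $k$-lattice and put $b_p=\rank H_p(L)$.
\begin{itemize}
\item[(1)] We have $\sum_p(-1)^pb_p=0$.
\item[(2)] If some $b_p$ is nonzero, then $b_0\geq1$, $b_k\geq1$, and $\sum_pb_p\geq2^k$.
\item[(3)] If all $b_p$ are zero and $k\geq2$, then $\prod_p|H_p(L)|^{(-1)^p}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The term of degree $p$ in the Koszul complex has rank $\binom kp\rank L$, which gives (1).

For (2), let $R$ and $N$ be the localizations of $\Q[x_1,\dots,x_k]$ and $L\otimes\Q$ at $(x_1,\dots,x_k)$. Then $N$ has finite length and $b_p=\dim\operatorname{Tor}_p^R(\Q,N)$. By assumption $N\neq0$. The numbers $b_0$ and $b_k$ are the dimensions of the top and the socle of $N$, so they are positive. The last inequality is Theorem~\ref{t:comm}(1).

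For (3), fix a prime $\ell$, and let $N$ be the localization of $L$ at the maximal ideal $(\ell,x_1,\dots,x_k)$ of $\Z[x_1,\dots,x_k]$. The Koszul homology of $N$ is the $\ell$-primary part of the finite group $H_*(L)$. The image of $\Z[x_1,\dots,x_k]$ in $\operatorname{End}(L)$ is finitely generated as a group, so $\dim N\leq1<k$. By Theorem~\ref{t:comm}(2), the exponent of $\ell$ in the alternating product is zero.
\end{proof}

\begin{theorem}\label{t:restrictions}
Let $A$ be a Cuntz-Krieger algebra of rank $k$. Then $K_0(A)$ and $K_1(A)$ are finitely generated and have the same rank $r$. Moreover:
\begin{itemize}
\item[(1)] If $r>0$, then $r\geq2^{k-1}$.
\item[(2)] If $r=0$ and $k\geq2$, then $|K_0(A)|=|K_1(A)|$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $A=C^*(\Lambda)$. Finite generation follows from Theorem~\ref{t:known}(2). By Proposition~\ref{p:chern} and Lemma~\ref{l:koszul}(1), both groups have rank $r=\frac12\sum_p\rank H_p(\Lambda)$. Thus (1) follows from Lemma~\ref{l:koszul}(2).

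Suppose that $r=0$ and $k\geq2$. Then every $H_p(\Lambda)$ is finite. The differentials of the spectral sequence change the parity of the total degree, and the row $q=1$ vanishes. Therefore the number $\prod_p|E^s_{p,0}|^{(-1)^p}$ does not depend on $s$. For $s=2$ it equals $1$ by Lemma~\ref{l:koszul}(3), and for large $s$ it equals $|K_0(A)|/|K_1(A)|$.
\end{proof}

\begin{example}\label{e:D}
Let $D$ be the simple Cuntz-Krieger algebra of the $1$-graph with matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Then $K_0(D)\cong K_1(D)\cong\Z$. Cartesian products of higher-rank graphs give tensor products of their algebras, \cite[Corollary~3.5]{KP}, so $D^{\otimes k}$ is a simple Cuntz-Krieger algebra of rank $k$. By the K\"unneth formula its $K$-groups have rank $2^{k-1}$. Hence the bound in (1) is sharp for every $k$.
\end{example}

\section{Commuting positive matrices with prescribed homology}

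We begin by constructing $2$-lattices, with no regard to positivity. We write $x,y$ for $x_1,x_2$.

\begin{lemma}\label{l:twofactorizations}
Let $g_1,\dots,g_s$ and $h_1,\dots,h_t$ be monic polynomials in $\Z[x]$ with $g_1\cdots g_s=h_1\cdots h_t$. Then there is a $2$-lattice $L$ such that, as $\Z[x]$-modules,
\[
\coker y\cong\bigoplus_{i=1}^s\Z[x]/(g_i)\qquad\text{and}\qquad\ker y\cong\bigoplus_{j=1}^t\Z[x]/(h_j).
\]
\end{lemma}

\begin{proof}
Let $f$ be the common product, and put $U=\Z[x]/(f)$. The submodules $U_i=g_{i+1}\cdots g_sU$ and $U_j'=h_{j+1}\cdots h_tU$ form two filtrations of $U$, with
\[
U_i/U_{i-1}\cong\Z[x]/(g_i)\qquad\text{and}\qquad U_j'/U'_{j-1}\cong\Z[x]/(h_j).
\]
Consider the chain of inclusions followed by quotient maps
\[
0=U_0\hookrightarrow U_1\hookrightarrow\dots\hookrightarrow U_s=U\twoheadrightarrow U/U_1'\twoheadrightarrow\dots\twoheadrightarrow U/U_t'=0 .
\]
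Let $L$ be the direct sum of its terms, and let $y$ map each term to the next. Every term is isomorphic to the quotient of $\Z[x]$ by a monic polynomial, so $L$ is a finitely generated free abelian group. The map $y$ is $\Z[x]$-linear. Its cokernel is the sum of the cokernels of the $s$ inclusions, and its kernel is the sum of the kernels of the $t$ quotient maps.
\end{proof}

\begin{proposition}\label{p:lattices}
Let $G_0$ and $G_1$ be finite abelian groups, and let $a,b$ be integers. Assume either that $a=b=0$ and $|G_0|=|G_1|$, or that $a,b\geq1$. Then there is a $2$-lattice $L$ with
\[
H_0(L)\cong G_0\oplus\Z^a,\qquad H_1(L)\cong G_1\oplus\Z^{a+b},\qquad H_2(L)\cong\Z^b .
\]
\end{proposition}

\begin{proof}
For a positive integer $n$ with prime factorization $n=\ell_1\cdots\ell_u$, put
\[
f_n=(x+\ell_1)\cdots(x+\ell_u).
\]
Then $f_n$ is monic, $f_n(0)=n$, and $f_{mn}=f_mf_n$. Write $G_0=\bigoplus_i\Z/c_i$ and $G_1=\bigoplus_j\Z/d_j$.

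If $a=b=0$, let the list of $g$'s consist of the $f_{c_i}$, and let the list of $h$'s consist of the $f_{d_j}$. The products agree since $|G_0|=|G_1|$. If $a,b\geq1$, extend these two lists by
\[
\underbrace{x^bf_{|G_1|},\,x^b,\dots,x^b}_{a\text{ terms}}\qquad\text{and}\qquad\underbrace{x^af_{|G_0|},\,x^a,\dots,x^a}_{b\text{ terms}}
\]
respectively. Now both products equal $x^{ab}f_{|G_0|}f_{|G_1|}$. In either case, let $L$ be given by Lemma~\ref{l:twofactorizations}.

The Koszul complex of $L$ is the mapping cone of $x$ on the complex $L\xrightarrow{y}L$. Hence $H_0(L)=\coker(x|_{\coker y})$ and $H_2(L)=\ker(x|_{\ker y})$, and there is an exact sequence
\[
0\to\coker(x|_{\ker y})\to H_1(L)\to\ker(x|_{\coker y})\to0 .
\]
For monic $g$, multiplication by $x$ on $\Z[x]/(g)$ has cokernel $\Z/g(0)\Z$. Its kernel is $\Z$ if $g(0)=0$, and zero otherwise. This gives $H_0(L)$ and $H_2(L)$. It also shows that $H_1(L)$ is an extension of $\Z^a$ by $G_1\oplus\Z^b$, and such an extension splits.
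\end{proof}

\begin{example}
Let $G_0=\Z/4$, $G_1=(\Z/2)^2$, and $a=b=0$. Then $L=\Z[x]/(x+2)^2\oplus\Z[x]/(x+2)$, and in the basis $(1,0)$, $(x+2,0)$, $(0,1)$ we have
\[
x=\begin{pmatrix}-2&0&0\\1&-2&0\\0&0&-2\end{pmatrix},\qquad
y=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}.
\]
\end{example}

We now turn to positivity and to the class of $\one$.

\begin{definition}
Let $V$ be a finite set with at least two elements. A $V\times V$ matrix $P$ of positive integers is called \emph{split} if $\Z^V=\ker P\oplus\im P$.
\end{definition}

A split matrix restricts to an automorphism of $\im P$, so $\ker P^t=\ker P$ for all $t\geq1$. The entries of $P^t$ are at least $2^{t-1}$.

\begin{definition}
Let $m\in\Z^V$ have positive entries. Put
\[
V(m)=\{(v,j)\mid v\in V,\ 1\leq j\leq m_v\},
\]
and define a surjection $S_m\colon\Z^{V(m)}\to\Z^V$ by $S_m\delta_{(v,j)}=\delta_v$. Note that $S_m\one=m$.
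\end{definition}

Thus $V(m)$ is the vertex set that results from attaching a head of length $m_v-1$ at each $v$, as in \cite[Section~3]{AR}. The next lemma absorbs the heads into a strongly connected graph.

\begin{lemma}\label{l:heads}
Let $P$ be a split $V\times V$ matrix, and let $m\in\Z^V$ have positive entries. Then there is a split $V(m)\times V(m)$ matrix $P'$ with
\[
\ker P'=S_m^{-1}(\ker P)\qquad\text{and}\qquad S_m(\im P')=\im P .
\]
\end{lemma}

\begin{proof}
Write $S=S_m$. Choose $t\geq1$ such that $P^t(v,w)\geq m_v$ for all $v,w$. Write $P^t(v,w)$ as a sum of $m_v$ positive integers $R((v,j),w)$. This defines a $V(m)\times V$ matrix $R$ with $SR=P^t$. Put $P'=RPS$. All its entries are positive.

If $Sz\in\ker P$, then $P'z=0$. Conversely, if $P'z=0$, then $P^{t+1}Sz=SP'z=0$, so $Sz\in\ker P$. This proves the first equality.

Since $S$ is onto, $\im P'=R(\im P)$. As $SR=P^t$ is an automorphism of $\im P$, the map $S$ takes $\im P'$ bijectively onto $\im P$. Finally, $\im P$ is a complement of $\ker P$, so $\im P'$ is a complement of $S^{-1}(\ker P)=\ker P'$.
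\end{proof}

\begin{theorem}\label{t:positive}
Let $L$ be a $k$-lattice and let $\xi\in H_0(L)$. Then there are a finite set $V$ and commuting $V\times V$ integer matrices $T_1,\dots,T_k$, with all entries at least $2$, such that the homology of the $k$-lattice $(\Z^V;T_1-1,\dots,T_k-1)$ is isomorphic to $H_*(L)$ by a graded isomorphism sending $[\one]$ to $\xi$.
\end{theorem}

\begin{proof}
The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is invertible over $\Z$, and hence split. Apply Lemma~\ref{l:heads} to it and to the vector $(1+\rank L,\,1)$. We get a split $V_1\times V_1$ matrix $P_1$ whose kernel has the same rank as $L$. Identify $\ker P_1$ with $L$, and let $\pi\colon\Z^{V_1}\to L$ be the projection along $\im P_1$.

Let $z\in L$ represent $\xi$. For a large integer $c$, the vector $m=z+cP_1\one$ has positive entries, and $\pi(m)=z$. Apply Lemma~\ref{l:heads} to $P_1$ and $m$. We get a split matrix $P$ over $V=V_1(m)$. Put $S=S_m$.

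The map $S$ takes $\ker P$ onto the free group $L$, with kernel $\ker S$. So $\ker P=L'\oplus\ker S$ for a subgroup $L'$ that $S$ maps isomorphically onto $L$. Transport $x_1,\dots,x_k$ to $L'$ by this isomorphism. With respect to the decomposition
\[
\Z^V=L'\oplus\ker S\oplus\im P ,
\]
define $X_i=x_i\oplus1\oplus0$. Choose $t\geq1$ so large that all entries of the matrices
\[
T_i=1+X_i+P^t,\qquad i=1,\dots,k,
\]
are at least $2$. Then $T_i-1=x_i\oplus1\oplus(P|_{\im P})^t$, so these matrices commute. They are automorphisms on the last two summands, which therefore have no homology. The map $\pi S\colon\Z^V\to L$ vanishes on those two summands and is an isomorphism of $k$-lattices on the first. Hence it induces an isomorphism in homology. Finally, $\pi S\one=\pi(m)=z$.
\end{proof}

\section{Kirchberg algebras that are higher-rank Cuntz-Krieger algebras}

By the Kirchberg--Phillips theorem, \cite[Theorem~4.2.4]{Ph}, a unital UCT Kirchberg algebra $A$ is determined up to isomorphism by $(K_0(A),[1_A],K_1(A))$.

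\begin{theorem}\label{t:main}
For a simple $C^*$-algebra $A$, the following are equivalent.
\begin{itemize}
\item[(1)] $A$ is a Cuntz-Krieger algebra of rank $k$ for some $k\geq2$.
\item[(2)] $A\cong C^*(\Lambda)$ for a finite $2$-graph $\Lambda$ whose coordinate matrices have only positive entries.
\item[(3)] $A$ is a unital UCT Kirchberg algebra with finitely generated $K$-groups, and either
\[
|K_0(A)|=|K_1(A)|<\infty\qquad\text{or}\qquad\rank K_0(A)=\rank K_1(A)\geq2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). By Lemma~\ref{l:kirchberg} and Theorem~\ref{t:restrictions}, (1) implies (3).

Assume (3), and write $K_i(A)=G_i\oplus\Z^r$ with $G_i$ finite. If $r=0$, put $a=b=0$. If $r\geq2$, put $a=1$ and $b=r-1$. Every vector in $\Z^r$ is then a multiple of the first vector of some basis. So in both cases there is an isomorphism
\[
K_0(A)\cong(G_0\oplus\Z^a)\oplus\Z^b
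\]
that takes $[1_A]$ to an element of the form $(\xi,0)$.

Let $L$ be the $2$-lattice given by Proposition~\ref{p:lattices}, and regard $\xi$ as an element of $H_0(L)$. Let $T_1,T_2$ be given by Theorem~\ref{t:positive}, and let $\Lambda$ be given by Lemma~\ref{l:graph}. By Lemma~\ref{l:kirchberg}, $C^*(\Lambda)$ is a unital UCT Kirchberg algebra. By Theorem~\ref{t:known}(3),
\begin{align*}
(K_0(C^*(\Lambda)),[1])&\cong(H_0(L)\oplus H_2(L),(\xi,0))\cong(K_0(A),[1_A]),\\
K_1(C^*(\Lambda))&\cong H_1(L)\cong K_1(A).
\end{align*}
Hence $A\cong C^*(\Lambda)$.
\end{proof}

\begin{remark}
The $2$-graph in (2) is strongly connected and aperiodic. By the dual graph construction of \cite{APS}, its $C^*$-algebra is also a rank two Cuntz-Krieger algebra in the original sense of \cite{RS99}.
\end{remark}

\begin{corollary}\label{c:corners}
Let $A$ be a simple Cuntz-Krieger algebra of rank $k$. Every unital $C^*$-algebra stably isomorphic to $A$ is a Cuntz-Krieger algebra of rank $\min(k,2)$. This applies in particular to $p(A\otimes\K)p$ for every nonzero projection $p\in A\otimes\K$.
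\end{corollary}

\begin{proof}
For $k=1$ this is \cite[Theorem~4.8]{AR}. For $k\geq2$, note that condition (3) of Theorem~\ref{t:main} passes to stably isomorphic unital $C^*$-algebras.
\end{proof}

In the next corollary, $k$-graphs may have sources, and $C^*(\Lambda)$ is as defined in \cite{RSY04}.

\begin{corollary}\label{c:all}
For a unital, simple, infinite-dimensional $C^*$-algebra $A$, the following are equivalent.
\begin{itemize}
\item[(1)] $A\cong C^*(\Lambda)$ for some $k\geq1$ and some row-finite $k$-graph $\Lambda$.
\item[(2)] $A$ is a Cuntz-Krieger algebra of rank one or two.
\item[(3)] $A$ is a UCT Kirchberg algebra whose $K$-groups are finitely generated of the same rank $r$, and at least one of the following holds: $r\geq2$; the group $K_1(A)$ is free; $r=0$ and $|K_0(A)|=|K_1(A)|$.
\end{itemize}
\end{corollary}

\begin{proof}
For a $1$-graph, $K_1\cong H_1$ is free. Conversely, every finitely generated abelian group is the cokernel of a square diagonal integer matrix, whose kernel is free of the same rank. So Theorem~\ref{t:positive} and Lemma~\ref{l:graph} with $k=1$ recover the known fact that every algebra in (3) with free $K_1$-group has rank one. Together with Theorem~\ref{t:main}, this shows that (2) and (3) are equivalent. Clearly (2) implies (1).

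Assume (1). Since $A$ is unital, $\Lambda$ is finite. Choose a minimal nonempty set $H\subseteq\Lambda^0$ such that $r(\lambda)\in H$ implies $s(\lambda)\in H$, and let $\Gamma$ consist of the paths with range in $H$. Put $p=\sum_{v\in H}s_v$. The $s_\lambda$, $\lambda\in\Gamma$, form a Cuntz-Krieger $\Gamma$-family generating $pAp$. Hence $pAp\cong C^*(\Gamma)$ by the gauge-invariant uniqueness theorem, \cite[Theorem~4.2]{RSY04}.

By minimality, $\Gamma$ is strongly connected. So if $\Gamma^{e_i}$ is nonempty, then each $v\in H$ is the range of a path of degree at least $e_i$, and hence of a path of degree $e_i$. After discarding the coordinates for which $\Gamma^{e_i}$ is empty, $\Gamma$ is a $j$-graph with no sources, or a single vertex. In the latter case $pAp=\C$ and $A$ is a matrix algebra, which is excluded. Now (2) follows from Corollary~\ref{c:corners} applied to $pAp$.
\end{proof}

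\begin{example}
Every unital UCT Kirchberg algebra with $(K_0,K_1)$ equal to $(\Z/4,(\Z/2)^2)$ or $(\Z^2,\Z^2\oplus\Z/2)$ is a Cuntz-Krieger algebra of rank two. Those with $(K_0,K_1)$ equal to $(\Z/4,\Z/2)$ or $(\Z,\Z\oplus\Z/2)$ are not the $C^*$-algebra of any row-finite $k$-graph. For $3\leq n<\infty$, the Cuntz algebra $\mathcal O_n$ is a Cuntz-Krieger algebra of rank one only.
\end{example}

We finish by showing that Corollary~\ref{c:corners} needs simplicity.

\begin{theorem}\label{t:counter}
There is a Cuntz-Krieger algebra of rank two with exactly one nontrivial ideal which has a full corner that is not a Cuntz-Krieger algebra of any rank.
\end{theorem}

\begin{proof}
Let $D$ be as in Example~\ref{e:D}, and let $C$ be the algebra of the $1$-graph with coordinate matrix
\[
T=\begin{pmatrix}2&1&0&0\\1&2&0&0\\1&0&2&1\\0&0&1&2\end{pmatrix}.
\]
Every vertex supports two loops, and the last two vertices form the only nontrivial hereditary set. So $C$ has a unique nontrivial ideal $J$, and both $J$ and $C/J$ are stably isomorphic to $D$.

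The columns of $T-1$ span the subgroup generated by $\delta_1+\delta_2$, $\delta_3$ and $\delta_4$. Hence $K_0(C)\cong K_1(C)\cong\Z$, and $K_0(C)\to K_0(C/J)$ is an isomorphism. By the six-term sequence, the index map $K_1(C/J)\to K_0(J)$ is onto. Both groups are $\Z$, so it is also injective. Therefore $K_1(C)\to K_1(C/J)$ is zero.

The algebra $C\otimes D$ is a Cuntz-Krieger algebra of rank two, and its only nontrivial ideal is $J\otimes D$. By the K\"unneth formula, the $K_0$-groups of $C\otimes D$ and $(C/J)\otimes D$ are both $\Z^2$. A generator $\zeta$ of the summand $K_1(C)\otimes K_1(D)$ of the first group maps to zero in the second. Since the unit of $C\otimes D$ is properly infinite, $\zeta=[p]$ for a full projection $p\in C\otimes D$, see \cite[Theorem~1.4]{Cu}. Put $A=p(C\otimes D)p$, and let $I$ be its unique nontrivial ideal. Then
\begin{equation}\label{eq:A}
K_0(A)\cong K_0(A/I)\cong\Z^2,\qquad[1_A]\neq0,\qquad[1_{A/I}]=0 .
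\end{equation}

Suppose that $A=C^*(\Lambda)$ for a finite $k$-graph $\Lambda$ with no sources. By Theorem~\ref{t:restrictions}(1), $k\leq2$. The ideal $I$ is invariant under all automorphisms, and in particular under the gauge action. By \cite[Theorem~5.2]{RSY03}, $A/I\cong C^*(\Gamma)$, where $\Gamma$ consists of the paths with source outside some saturated hereditary set of vertices. This is again a finite $k$-graph with no sources. The coordinate projection $\Z^{\Lambda^0}\to\Z^{\Gamma^0}$ intertwines the coordinate matrices, so it induces a surjection
\[
\rho\colon H_0(\Lambda)\to H_0(\Gamma),\qquad\rho([\one])=[\one].
\]

If $k=1$, both groups have rank two by \eqref{eq:A}. If $k=2$, then $\rank H_0+\rank H_2=2$ for both $\Lambda$ and $\Gamma$, so both groups have rank one by Lemma~\ref{l:koszul}(2). In either case $\ker\rho$ is finite. But by Theorem~\ref{t:known}(3) and \eqref{eq:A}, the class $[\one]$ has infinite order in $H_0(\Lambda)$ and vanishes in $H_0(\Gamma)$. This is a contradiction.
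\end{proof}

\end{document}
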